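\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{cite}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SO}{\mathbf S}
\newcommand{\alg}{\mathrm{alg}}

\begin{document}

\begin{center}{\Large \bf
Katriel's formula in spatial combinatorics\\[1mm] by substitution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}
{\bf Abstract}
\end{center}
\noindent The Stirling operators of the second kind, $\SO(n,k)$, expand the tensor powers of a Radon measure $\omega$ in the spatial falling factorials $(\omega)_k$. Finkelshtein, Kondratiev, Lytvynov and Oliveira proved that the same operators expand a product of particle densities in Wick ordered terms. We show that the second expansion is obtained from the first by substituting the particle density for $\omega$. The proof requires no formula, recurrence relation or generating function for $\SO(n,k)$, and applies to every commuting linear family of operators. We also give short proofs of the four other theorems of these authors: the infinite dimensional formulas of Euler and Gr\"unert, the moment formula for the Poisson functional, and the realization of this functional as a quantum Poisson process.
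\par}

\section{Introduction}

The classical Stirling numbers of the second kind are determined by the polynomial identity $z^n=\sum_{k=1}^nS(n,k)(z)_k$, where $(z)_k=z(z-1)\dotsm(z-k+1)$. They also solve an ordering problem. If $a^-a^+-a^+a^-=1$ and $\rho=a^+a^-$, then Katriel's formula \cite{Katriel} reads
$$\rho^n=\sum_{k=1}^nS(n,k)(a^+)^k(a^-)^k.$$
A well-known explanation is that $(a^+)^k(a^-)^k=(\rho)_k$, so that one may simply put $z=\rho$. We refer to \cite{BHPSD} for an introduction to this subject.

In the spatial combinatorics of Finkelshtein, Kondratiev, Lytvynov and Oliveira \cite{Stirling}, the number $z$ becomes a Radon measure $\omega$ on a space $X$, the numbers $S(n,k)$ become operators $\SO(n,k)$, and $\rho$ becomes a family of operators $\rho(\xi)$ indexed by functions $\xi$ on $X$. Their main result on Wick ordering, \cite[Theorem~7.6]{Stirling}, is Katriel's formula in this setting. A formal version of it goes back to Menikoff and Sharp \cite{MeSh}.

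The proof in \cite{Stirling}, which is the only rigorous one in this generality that we know of, has several stages. The generating function of the falling factorials, taken from \cite{FKLO}, gives a formula for $\SO(n,k)$ as a sum over set partitions (Proposition~3.7 there). That formula gives a recurrence relation for $\SO(n,k)$ (Proposition~3.11). The Wick products are then seen to be symmetric, and the recurrence relation is matched against them in an induction borrowed from the proof of Theorem~7.1.

The purpose of this note is to dispense with all these stages. Since the operators $\rho(\xi)$ commute, they may be substituted for the functions $\omega\mapsto\int\xi\,d\omega$ in any polynomial identity. This substitution turns falling factorials into Wick products. Hence it turns the \emph{definition} of the Stirling operators into Katriel's formula.

Let us indicate the origin of the ingredients. The model for our proof is the one-mode argument recalled above. The correspondence between Wick products of commuting Hermitian operators and falling factorials of a configuration underlies the spectral approach to point processes of Berezansky, Kondratiev, Kuna and Lytvynov \cite{BKKL} and of Lytvynov and Mei \cite{LM}; see also \cite[Subsection~2.3]{AlsL}. There it is realized through the spectral theorem, under positivity and growth conditions which are not available here. We use instead the standard fact that the algebra generated by the linear functions is a polynomial ring. Alharthi and Lytvynov \cite[Subsections~1.2 and~3.1]{AlhL} use this fact in their umbral calculus over a vector space, and they also observe that the coefficient operators of a Sheffer sequence preserve algebraic tensors. Our contribution is the observation that such elementary facts suffice for the whole theorem.

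The note is organized as follows. Section~\ref{sec:prelim} constructs the Stirling operators, and Section~\ref{sec:katriel} proves Katriel's formula (Theorem~\ref{thm:katriel}). These two sections are self-contained. The remaining sections treat the other four theorems of \cite{Stirling}. In Section~\ref{sec:conf}, we obtain Theorems~4.1, 6.1 and~7.1 of that paper by substituting a finite sum of Dirac measures for $\omega$. In Section~\ref{sec:quantum}, we deduce its Theorem~7.11. No result of \cite{Stirling} is used in any proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polynomials and falling factorials}

Fix a locally compact Polish space $X$ and a field $\mathbb F\in\{\mathbb R,\mathbb C\}$. We write $M(X)$ for the space of $\mathbb F$-valued Radon measures on $X$, and $\langle\mu,f\rangle$ for $\int f\,d\mu$. The bounded measurable compactly supported functions $X^n\to\mathbb F$ form the space $\mathcal F(X^n)$, and the symmetric ones form its subspace $\mathcal F^{(n)}(X)$. For $n=0$, both spaces are $\mathbb F$. A function from $\mathcal F(X^n)$ is called {\it algebraic} if it is a finite linear combination of products $\xi_1\otimes\dots\otimes\xi_n$ with $\xi_i\in\mathcal F(X)$. The symmetrization of such a product is denoted by $\xi_1\odot\dots\odot\xi_n$.

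A {\it polynomial} with {\it kernels} $f^{(k)}\in\mathcal F^{(k)}(X)$ is the function
$$p(\omega)=\sum_{k=0}^n\langle\omega^{\otimes k},f^{(k)}\rangle,\quad\omega\in M(X).$$
The polynomials with algebraic kernels form the unital algebra $\mathcal P_\alg$ generated by the functions $\langle\cdot,\xi\rangle$, $\xi\in\mathcal F(X)$. The {\it falling factorials} are $(\omega)_0:=1$ and
\begin{equation}\label{eq:falling}
(\omega)_n(dx_1\dotsm dx_n):=\omega(dx_1)\,(\omega-\delta_{x_1})(dx_2)\dotsm(\omega-\delta_{x_1}-\dots-\delta_{x_{n-1}})(dx_n).
\end{equation}

\subsection{Stirling operators}

The next lemma serves only to give a meaning to the Stirling operators and to the right-hand side of Katriel's formula.

\begin{lemma}\label{lem:expansion}
A polynomial $p$ of degree at most $n$ has a unique expansion
\begin{equation}\label{eq:expansion}
p(\omega)=\sum_{k=0}^n\langle(\omega)_k,g^{(k)}\rangle,\quad g^{(k)}\in\mathcal F^{(k)}(X).
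\end{equation}
If $p\in\mathcal P_\alg$, then all $g^{(k)}$ are algebraic.
\end{lemma}

\begin{proof}
Multiplying out \eqref{eq:falling}, we see that $\langle(\omega)_n,f\rangle-\langle\omega^{\otimes n},f\rangle$ is a sum of terms $\pm\langle\omega^{\otimes k},h\rangle$, where $k<n$ and $h$ arises from $f$ by equating some variables and symmetrizing. If $f$ is algebraic, so is $h$. Thus, subtracting $\langle(\omega)_n,f^{(n)}\rangle$ from $p$ lowers the degree and preserves $\mathcal P_\alg$, and the expansion exists by induction. It is unique because $n!\,g^{(n)}(x_1,\dots,x_n)$ is the coefficient of $t_1\dotsm t_n$ in $p(t_1\delta_{x_1}+\dots+t_n\delta_{x_n})$; the lower terms are then determined in turn.
\end{proof}

Putting $\omega=0$ gives $g^{(0)}=p(0)$. As in \cite{Stirling}, the {\it Stirling operators of the second kind} $\SO(n,k):\mathcal F^{(n)}(X)\to\mathcal F^{(k)}(X)$, $1\le k\le n$, are defined by the expansion of a monomial:
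\begin{equation}\label{eq:stirling}
\langle\omega^{\otimes n},f\rangle=\sum_{k=1}^n\langle(\omega)_k,\SO(n,k)f\rangle,\quad f\in\mathcal F^{(n)}(X),\ \omega\in M(X).
\end{equation}
By the lemma, they are linear and map algebraic functions to algebraic functions.

\section{Wick ordering and Katriel's formula}\label{sec:katriel}

We first recall the setting of \cite[Subsection~7.2]{Stirling}. One is given a measure $\sigma\in M(X)$, a vector space $V$, and three linear maps $a^+,a^-,\rho$ from $\mathcal F(X)$ into the algebra $\mathcal L(V)$ of linear operators on $V$. The creation and annihilation operators $a^\pm(\xi)$ and the particle density $\rho(\xi)$, formally equal to $\int\xi(x)a^+(x)a^-(x)\,\sigma(dx)$, obey
\begin{gather}
[a^+(\varphi),a^+(\xi)]=[a^-(\varphi),a^-(\xi)]=0,\quad[a^-(\varphi),a^+(\xi)]=\langle\sigma,\varphi\xi\rangle,\label{eq:ccr}\\
[\rho(\varphi),\rho(\xi)]=0,\quad[\rho(\varphi),a^+(\xi)]=a^+(\varphi\xi),\quad[a^-(\varphi),\rho(\xi)]=a^-(\varphi\xi).\label{eq:rho}
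\end{gather}
The {\it Wick products} are defined there by $W_1(\xi):=\rho(\xi)$ and
\begin{equation}\label{eq:wick}
W_n(\xi_1,\dots,\xi_n):=\rho(\xi_1)W_{n-1}(\xi_2,\dots,\xi_n)-\sum_{i=2}^nW_{n-1}(\xi_2,\dots,\xi_1\xi_i,\dots,\xi_n).
\end{equation}
Being multilinear, $W_n$ extends to a linear map on the algebraic functions, with $W_n(\xi_1\otimes\dots\otimes\xi_n):=W_n(\xi_1,\dots,\xi_n)$. The operator $W_n(g)$ is written in \cite{Stirling} as
$$\int_{X^n}g(x_1,\dots,x_n)\,{:}\rho(x_1)\dotsm\rho(x_n){:}\,\sigma^{\otimes n}(dx_1\dotsm dx_n).$$

Of the relations \eqref{eq:ccr} and \eqref{eq:rho}, we need only $[\rho(\varphi),\rho(\xi)]=0$. The following statement therefore contains \cite[Theorem~7.6]{Stirling}.

\begin{theorem}[Infinite dimensional Katriel's formula]\label{thm:katriel}
Let $\rho:\mathcal F(X)\to\mathcal L(V)$ be a linear map whose values commute, and define $W_k$ by \eqref{eq:wick}. Then, for all $n\ge1$ and $\xi_1,\dots,\xi_n\in\mathcal F(X)$,
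\begin{equation}\label{eq:katriel}
\rho(\xi_1)\dotsm\rho(\xi_n)=\sum_{k=1}^nW_k\big(\SO(n,k)(\xi_1\odot\dots\odot\xi_n)\big).
\end{equation}
\end{theorem}

\begin{proof}
Take a vector space basis $(e_j)$ of $\mathcal F(X)$. For distinct basis elements $e_1,\dots,e_m$, the linear map $\omega\mapsto(\langle\omega,e_1\rangle,\dots,\langle\omega,e_m\rangle)$ is onto $\mathbb F^m$, since a linear relation on its image would give, for $\omega=\delta_x$, a linear relation among the $e_j$. Hence the generators $\langle\cdot,e_j\rangle$ of $\mathcal P_\alg$ are algebraically independent. Sending them to the commuting operators $\rho(e_j)$, we get a unital algebra homomorphism
$$\Phi:\mathcal P_\alg\to\mathcal L(V),\qquad\Phi\langle\cdot,\xi\rangle=\rho(\xi)\quad\text{for all }\xi\in\mathcal F(X).$$

Put $w_k(\xi_1,\dots,\xi_k):=\langle(\cdot)_k,\xi_k\otimes\dots\otimes\xi_1\rangle$. Then $w_1(\xi)=\langle\cdot,\xi\rangle$, and integration over the last variable in \eqref{eq:falling} gives
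$$w_k(\xi_1,\dots,\xi_k)=\langle\cdot,\xi_1\rangle\,w_{k-1}(\xi_2,\dots,\xi_k)-\sum_{i=2}^kw_{k-1}(\xi_2,\dots,\xi_1\xi_i,\dots,\xi_k).$$
This is the recursion \eqref{eq:wick}, so $\Phi$ maps $w_k(\xi_1,\dots,\xi_k)$ to $W_k(\xi_1,\dots,\xi_k)$. Reversing the order of the variables does not change a symmetric function. Thus, by linearity,
$$\Phi\langle(\cdot)_k,g\rangle=W_k(g)\quad\text{for every algebraic }g\in\mathcal F^{(k)}(X).$$
Now take $f=\xi_1\odot\dots\odot\xi_n$ in \eqref{eq:stirling}, so that the left-hand side is $\langle\omega,\xi_1\rangle\dotsm\langle\omega,\xi_n\rangle$, and apply $\Phi$. The result is \eqref{eq:katriel}.
\end{proof}

\begin{remark}
The commutativity assumption is also necessary: for $n=2$, the right-hand side of \eqref{eq:katriel} is symmetric in $\xi_1$ and $\xi_2$.
\end{remark}

\section{Substitution of finite configurations}\label{sec:conf}

For $y=(y_1,\dots,y_m)\in X^m$, with repetitions allowed, put $\eta_y:=\delta_{y_1}+\dots+\delta_{y_m}$. When $\omega=\eta_y$, each factor in \eqref{eq:falling} is the sum of the Dirac measures not yet used. Therefore
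\begin{equation}\label{eq:count}
\langle(\eta_y)_k,g\rangle=\sum_{\substack{i_1,\dots,i_k\in\{1,\dots,m\}\\ \text{distinct}}}g(y_{i_1},\dots,y_{i_k}),
\end{equation}
a sum of $(m)_k$ terms. The three theorems of this section follow from this formula.

\subsection{Euler's formula}

Let $(D_xp)(\omega):=p(\omega+\delta_x)-p(\omega)$. The following is \cite[Theorem~4.1]{Stirling}. We prove it by the inclusion--exclusion argument that is customary for the $K$-transform on configurations, cf.\ \cite[Subsection~4.2]{Stirling}.

\begin{theorem}[Infinite dimensional Euler's formula]
In \eqref{eq:expansion}, for $1\le k\le n$,
$$k!\,g^{(k)}(x_1,\dots,x_k)=\sum_{I\subseteq\{1,\dots,k\}}(-1)^{k-|I|}\,p\Big(\sum_{i\in I}\delta_{x_i}\Big)=(D_{x_1}\dotsm D_{x_k}p)(0).$$
For $p(\omega)=\langle\omega^{\otimes n},f\rangle$, this is a formula for $g^{(k)}=\SO(n,k)f$.
\end{theorem}

\begin{proof}
By \eqref{eq:expansion} and \eqref{eq:count},
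$$p\Big(\sum_{i\in I}\delta_{x_i}\Big)=\sum_{J\subseteq I}|J|!\,g^{(|J|)}\big((x_j)_{j\in J}\big).$$
Inclusion--exclusion gives the first equality. For the second, write each $D_{x_i}$ as a shift minus the identity and multiply out.
\end{proof}

\subsection{Poisson functional}

Let $\sigma\in M(X)$ and let $p$ be a polynomial. Choose a precompact Borel set $\Lambda$ such that each kernel $f^{(k)}$ of $p$ vanishes off $\Lambda^k$. The {\it Poisson functional} of \cite{Stirling} is
\begin{equation}\label{eq:poisson}
\mathbb E_\sigma(p):=e^{-\sigma(\Lambda)}\sum_{m=0}^\infty\frac1{m!}\int_{\Lambda^m}p(\eta_y)\,\sigma^{\otimes m}(dy).
\end{equation}
The series converges absolutely, because $\sup_{y\in X^m}|p(\eta_y)|$ grows at most polynomially in $m$.

The following is \cite[Theorem~6.1]{Stirling}. The classical computation of the factorial moments of a Poisson process (see e.g.\ \cite[Chapter~4]{LP}) makes no use of positivity, and so proves it without the Mecke identity. The idea of handling such a functional through its values on falling factorials is due to Rota \cite{Rota}.

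\begin{theorem}\label{thm:poisson}
The value \eqref{eq:poisson} is independent of $\Lambda$. For $p(\omega)=\langle\omega^{\otimes n},f\rangle$ with $f\in\mathcal F^{(n)}(X)$, $n\ge1$, we have
$$\mathbb E_\sigma(p)=\sum_{k=1}^n\langle\sigma^{\otimes k},\SO(n,k)f\rangle.$$
\end{theorem}

\begin{proof}
Expand an arbitrary polynomial $p$ as in \eqref{eq:expansion}. By their construction in Lemma~\ref{lem:expansion}, the functions $g^{(k)}$ vanish off $\Lambda^k$. By \eqref{eq:count}, the $k$th term contributes to \eqref{eq:poisson} the amount
$$e^{-\sigma(\Lambda)}\sum_{m=k}^\infty\frac{(m)_k}{m!}\,\sigma(\Lambda)^{m-k}\langle\sigma^{\otimes k},g^{(k)}\rangle=\langle\sigma^{\otimes k},g^{(k)}\rangle.$$
Summation over $k$ gives both statements.
\end{proof}

\subsection{Gr\"unert's formula}

Let $\partial_x$ be the derivative in the direction $\delta_x$. For $g\in\mathcal F^{(k)}(X)$, define an operator $G_k(g)$ on polynomials by
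$$\big(G_k(g)p\big)(\omega):=\int_{X^k}g(x_1,\dots,x_k)\,(\partial_{x_1}\dotsm\partial_{x_k}p)(\omega)\,\omega^{\otimes k}(dx_1\dotsm dx_k).$$
In \cite{Stirling}, this operator is denoted by $\langle\omega^{\otimes k},g\,\partial^{\otimes k}\rangle$, and the next result is Theorem~7.1.

\begin{theorem}[Infinite dimensional Gr\"unert's formula]
For $\xi_1,\dots,\xi_n\in\mathcal F(X)$,
$$G_1(\xi_1)\dotsm G_1(\xi_n)=\sum_{k=1}^nG_k\big(\SO(n,k)(\xi_1\odot\dots\odot\xi_n)\big).$$
\end{theorem}

\begin{proof}
Let $h\in\mathcal F^{(m)}(X)$. For $k\le m$, differentiation and \eqref{eq:count} give
\begin{align*}
G_k(g)\langle\omega^{\otimes m},h\rangle&=(m)_k\int_{X^m}g(y_1,\dots,y_k)h(y)\,\omega^{\otimes m}(dy)\\
&=\int_{X^m}\langle(\eta_y)_k,g\rangle\,h(y)\,\omega^{\otimes m}(dy).
\end{align*}
For $k>m$, the first and last expressions both vanish. So, as for number operators in a Fock space, $G_k(g)$ multiplies the kernel $h(y)$ by the bounded symmetric function $\langle(\eta_y)_k,g\rangle$. The claim is thus \eqref{eq:stirling} with $\omega=\eta_y$ and $f=\xi_1\odot\dots\odot\xi_n$.
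\end{proof}

\section{Quantum Poisson process}\label{sec:quantum}

Assume \eqref{eq:ccr} and \eqref{eq:rho}, and let $\mathbf A$ be the unital algebra generated by all $a^\pm(\xi)$ and $\rho(\xi)$. By these relations, $\mathbf A$ is spanned by $\mathbf 1$ and the nonempty {\it ordered products}, in which factors $a^+$ come first, factors $\rho$ next, and factors $a^-$ last. Let $\tau_\sigma$ be the {\it vacuum functional}, i.e., a linear functional on $\mathbf A$ that equals $1$ at $\mathbf 1$ and vanishes on the nonempty ordered products. (In \cite{Stirling}, vanishing is prescribed on the products $a^+(\varphi)^i\rho(\psi)^ja^-(\xi)^k$, which is equivalent by polarization.) Put
$$A(\xi):=a^+(\xi)+\langle\sigma,\xi\rangle,\qquad R(\xi):=A(\xi)+\rho(\xi)+a^-(\xi).$$
The following is \cite[Theorem~7.11]{Stirling}. For positive non-atomic $\sigma$, it goes back to the Fock space construction of the Poisson process, see e.g.\ \cite{HP}.

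\begin{theorem}
If $\xi_1,\dots,\xi_n\in\mathcal F(X)$ and $p(\omega)=\langle\omega,\xi_1\rangle\dotsm\langle\omega,\xi_n\rangle$, then
$$\tau_\sigma\big(R(\xi_1)\dotsm R(\xi_n)\big)=\mathbb E_\sigma(p).$$
\end{theorem}

\begin{proof}
Relations \eqref{eq:ccr} and \eqref{eq:rho} give
$$[R(\varphi),R(\xi)]=[A(\varphi),A(\xi)]=0,\qquad[R(\varphi),A(\xi)]=A(\varphi\xi).$$
Let $J$ be the left ideal of $\mathbf A$ generated by all $a^-(\xi)$ and $\rho(\xi)$. Multiplying an ordered product on the right by $a^-(\xi)$ or $\rho(\xi)$ yields, by \eqref{eq:rho}, a sum of nonempty ordered products. Hence $\tau_\sigma$ vanishes on $J$.

Define $W_k^R$ by \eqref{eq:wick} with $R$ in place of $\rho$. We claim that $W_k^R(\xi_1,\dots,\xi_k)\equiv A(\xi_1)\dotsm A(\xi_k)$ modulo $J$. This holds for $k=1$, and by induction,
\begin{align*}
W_k^R(\xi_1,\dots,\xi_k)&\equiv R(\xi_1)A(\xi_2)\dotsm A(\xi_k)-\sum_{i=2}^kA(\xi_2)\dotsm A(\xi_1\xi_i)\dotsm A(\xi_k)\\
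&=A(\xi_2)\dotsm A(\xi_k)R(\xi_1)\equiv A(\xi_1)\dotsm A(\xi_k).
\end{align*}
The value of $\tau_\sigma$ on the last product is $\langle\sigma,\xi_1\rangle\dotsm\langle\sigma,\xi_k\rangle$. Thus $\tau_\sigma(W_k^R(g))=\langle\sigma^{\otimes k},g\rangle$ for all algebraic $g$. It remains to apply $\tau_\sigma$ to \eqref{eq:katriel}, written for $R$, and to compare with Theorem~\ref{thm:poisson}.
\end{proof}

\end{document}
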